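\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cy}[theorem]{Corollary}

\newcommand{\Area}{\operatorname{Area}}
\newcommand{\N}{\mathbb{N}}
\numberwithin{equation}{section}

\begin{document}

\title{Dehn functions and square-root space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dehn function of a finitely presented group is equivalent to the time function of a nondeterministic Turing machine. We study the converse problem, left open by Sapir, Birget and Rips: is every superadditive time function $T(n)\ge n^4$ equivalent to a Dehn function? We prove that a word of length $n$ and area $t$ can be reduced to nothing in space $n+O(\sqrt t)$. Hence the space function of a group is bounded by the square root of its Dehn function, up to a linear term, and some space functions between $n^4$ and $n^5$ are not Dehn functions. We deduce a negative answer to the converse problem, conditional on a hypothesis from complexity theory: that nondeterministic time $\tau$ cannot always be simulated on unary inputs in space $\sqrt\tau\log\tau$.
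\end{abstract}

\section{Introduction}\label{intro}

A van Kampen diagram is a record of a nondeterministic computation, and its area is the running time. Unlike the record of a multi-tape machine, however, a diagram is planar. In this paper we use planarity to restrict the functions that can occur as Dehn functions of groups.

Let $G=\langle A\mid R\rangle$ be a finite presentation. We assume that $R$ consists of non-empty words and is closed under inversion and cyclic permutations. We fix an integer $d\ge1$ bounding the lengths of the relators. For a word $w$ over $A^{\pm1}$, let $\Area(w)$ be the least number of cells in a van Kampen diagram with boundary label $w$. If $w\ne1$ in $G$, we put $\Area(w)=\infty$. The {\it Dehn function} $\delta(n)$ is the largest finite area of a word of length at most $n$.

For non-decreasing functions we write $f\preceq g$ if there is a positive integer $c$ such that
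\begin{equation}\label{prec}
f(n)\le c\,g(cn)+cn\qquad (n\ge1).
\end{equation}
The functions are {\it equivalent}, $f\sim g$, if $f\preceq g$ and $g\preceq f$. A function is {\it superadditive} if $f(m+n)\ge f(m)+f(n)$. The {\it time function} $T(n)$ of a nondeterministic multi-tape Turing machine ($NTM$) is the least number such that every accepted word of length at most $n$ has an accepting computation of length at most $T(n)$.

Sapir, Birget and Rips \cite{SBR} proved that every Dehn function is equivalent to a time function. In the other direction, they proved that the fourth power of a time function is equivalent to a Dehn function, provided this power is superadditive. Olshanskii \cite{O2} later realized a large class of functions between $n^2$ and $n^4$. The two theorems of \cite{SBR} would describe the superadditive Dehn functions above $n^4$ completely if the following question had a positive answer.

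\medskip
\noindent{\bf Problem.} {\it Is every superadditive function $f(n)\ge n^4$ which is equivalent to a time function also equivalent to the Dehn function of a finitely presented group?}
\medskip

We show that the answer is negative under a complexity hypothesis. We have not been able to remove the hypothesis, and so the Problem is not settled unconditionally here. Theorems \ref{sqrt} and \ref{main} and Corollaries \ref{wp} and \ref{notDehn} do not depend on any unproved assumption.

Our tool is the fragmenting free filling length of Bridson and Riley \cite{BR}, called the space function in \cite{O1}. Consider the following {\it moves} on finite lists of words:
\begin{enumerate}
\item[(1)] insert or delete a subword $aa^{-1}$, where $a\in A^{\pm1}$, in one of the words;
\item[(2)] insert or delete a subword $r\in R$ in one of the words;
\item[(3)] permute one of the words cyclically;
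\item[(4)] replace a word $uv$ by the two words $u$ and $v$;
\item[(5)] discard an empty word.
\end{enumerate}
A {\it derivation} for $w$ is a sequence of moves leading from the list $(w)$ to the empty list. Its {\it cost} is the number of moves of type (2). The {\it size} of a list is the sum of the lengths of its words, and the {\it space} of a derivation is the largest size of a list in it. The {\it space function} $s(n)$ is the least number such that every word of length at most $n$ representing $1$ has a derivation of space at most $s(n)$.

It is known that $\log\delta\preceq s\preceq\delta$, and that the first inequality can be an equivalence \cite{BR,O1}. If $\delta\preceq n^r$ with $r\ge2$, then the bound of Gersten and Riley \cite{GR} on filling length gives $s\preceq n^{r-1}\log n$. We replace this by $s\preceq n^{r/2}$.

\begin{theorem}\label{sqrt}
Every word of length $n$ and finite area $t$ has a derivation of cost $t$ and space at most $n+23d\sqrt t$. In particular, $s\preceq\sqrt\delta$ for every finitely presented group.
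\end{theorem}

Since the space is saved without increasing the cost, one can also compute areas in small space.

\begin{cy}\label{wp}
Let $\delta$ be the Dehn function of a finitely presented group $G$, and let $g(n)\ge n+\sqrt{\delta(n)}$ be a space-constructible function. Then the word problem of $G$ is solvable in nondeterministic space $O(g)$, in deterministic time $2^{O(g)}$, and in deterministic space $O(g\log g)$. The function $\delta$ itself is computable in deterministic space $O(g\log g)$.
\end{cy}

To apply this to the Problem, we write a set of integers into the growth of a function. Call a function $\tau$ {\it admissible} if $\tau(j)=2^{5m_j}$, where $m_1<m_2<\dots$ are positive integers, $m_{j+1}-m_j\to\infty$, and $m_j$ is computable from $j$ in time polynomial in $m_j$. For example, one can take $m_j=j^2$ or $m_j=2^j$. Machines dealing with a set $L$ of positive integers receive the input $j$ in unary.

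\begin{theorem}\label{main}
Let $\tau$ be admissible, and let $L$ be accepted by an $NTM$ in time $O(\tau(j))$. Then there is a superadditive function $f$, with $n^4\le f(n)\le n^5$, which is equivalent to a time function and has the following property. If $\beta\ge1$ is rational and $f^\beta$ is equivalent to the Dehn function of a finitely presented group, then $L$ is decidable in deterministic space $O(\tau^{\beta/2}\log\tau)$.
\end{theorem}

\begin{cy}\label{answer}
The answer to the Problem is negative if either of the following statements is true.

{\rm(H1)} For some admissible $\tau$, some set of integers is accepted in nondeterministic time $O(\tau)$ and is not decidable in deterministic space $O(\sqrt\tau\log\tau)$.

{\rm(H2)} For some $\varepsilon>0$, every language decidable in deterministic linear space is accepted in nondeterministic time $O(n^{2-\varepsilon})$.
\end{cy}

Williams \cite{W} simulates {\it deterministic} time $\tau$ in space $O(\sqrt{\tau\log\tau})$. We know of no general simulation of {\it nondeterministic} time $\tau$ in space $\tau^{1-\varepsilon}$, and we expect (H1) to hold. We do not expect (H2) to hold, but as far as we know it has not been refuted. So a positive answer to the Problem would give both a new simulation and a new lower bound.

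A stronger form of (H1) limits the possible improvements of the exponent $4$ in \cite{SBR}.

\begin{cy}\label{power}
Suppose that for some admissible $\tau$ there is a set accepted in nondeterministic time $O(\tau)$ and not decidable in deterministic space $O(\tau^{1-\varepsilon})$ for any $\varepsilon>0$. Then there is a superadditive function $f\ge n^4$, equivalent to a time function, such that $f^\beta$ is not equivalent to a Dehn function for any rational $\beta\in[1,2)$.
\end{cy}

If time is replaced by space, no hypothesis is needed. The next statement uses Olshanskii's realization theorem for space functions \cite{O1}.

\begin{cy}\label{notDehn}
There is a superadditive function $f$, with $n^4\le f(n)\le n^5$, which is equivalent to the space function of a finitely presented group and is not equivalent to the Dehn function of any finitely presented group.
\end{cy}

The idea of trading time for square-root space goes back to the work of Hopcroft and Ullman \cite{HU} and Paterson \cite{P} on one-tape machines. For planar graphs the corresponding tool is the separator theorem of Lipton and Tarjan \cite{LT}. A separator may lie deep inside a diagram, while a derivation can only remove cells adjacent to the part already removed. Therefore we need an ordering of the cells which has small cuts and also connected initial segments. Dereniowski \cite{D} proved a general theorem of this kind for pathwidth. In Section \ref{graphs} we obtain the version we need directly from the argument of \cite{LT}.

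In Section \ref{diagrams} the ordering is converted into a derivation. This derivation has linear length, so Savitch's recursion \cite{S} searches for it at the price of only a logarithmic factor in space. Ivanov \cite{I} computed areas in polylogarithmic space for special presentations by a related search. Section \ref{machines} contains the coding of sets by functions and the proofs of the main results.

\section{Planar graphs}\label{graphs}

The aim of this section is Lemma \ref{order}, which will be applied to the dual graph of a diagram. Graphs are finite, and may have loops and multiple edges.

\subsection{Two paths}

We use the following form of Lemma 2 of \cite{LT}. The separating cycle constructed there consists of one extra edge and a path of the spanning tree. Hence its vertices lie on two paths issuing from the root.

\begin{lemma}[Lipton--Tarjan]\label{paths}
Let a connected planar graph have non-negative weights on its vertices and a spanning tree with root $o$. Then the tree contains two paths starting at $o$ such that, after their vertices are deleted, every connected component has at most $2/3$ of the total weight.
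\end{lemma}

\subsection{Connected orderings}

Let $S$ and $U$ be disjoint sets of vertices of a graph. We say that $U$ is {\it attached} to $S$ if $S$ is non-empty and both $S$ and $S\cup U$ span connected subgraphs. An ordering $u_1,\dots,u_m$ of $U$ is {\it connected over} $S$ if every $u_i$ has a neighbor in $S\cup\{u_1,\dots,u_{i-1}\}$. The {\it width} of the ordering is the maximum, over $i$, of the number of edges joining $\{u_1,\dots,u_i\}$ to $\{u_{i+1},\dots,u_m\}$. Edges with an end outside $U$ are not counted.

\begin{lemma}\label{order}
Suppose that a set $U$ of $m$ vertices of a planar graph is attached to $S$, and every vertex of $U$ has degree at most $d$. Then $U$ has an ordering which is connected over $S$ and has width at most $22d\sqrt m$.
\end{lemma}

\proof We induct on $m$, the case $m=0$ being trivial. Delete all vertices outside $S\cup U$. Put $V_0=S$, and for $i\ge1$ let $V_i$ be the set of vertices at distance $i$ from $S$. For every vertex of $V_i$ with $i\ge1$ choose a neighbor in $V_{i-1}$ and call it the {\it parent}.

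Let $l\ge1$ be the least index with $|V_1|+\dots+|V_l|\ge m/2$. Let $p$ be the largest index in $[1,l]$ with $|V_p|\le\sqrt m$; if there is no such index, put $p=0$. Let $q$ be the least index greater than $l$ with $|V_q|\le\sqrt m$. (The set $V_q$ may be empty.) Define
$$U^-=\bigcup_{1\le i<p}V_i,\qquad M=\bigcup_{p<i<q}V_i,\qquad U^+=\bigcup_{i>q}V_i .$$
By the choice of $l$, the sets $U^-$ and $U^+$ have at most $m/2$ vertices each. Every level $V_i$ with $p<i<q$ has more than $\sqrt m$ vertices, whence $q-p-1\le\sqrt m$.

Contract the connected set $V_0\cup\dots\cup V_p$ to a vertex $o$, and delete the levels $V_i$ with $i\ge q$. We get a planar graph with vertex set $M\cup\{o\}$. The edges leading to parents form a spanning tree of depth at most $\sqrt m$. Give weight $0$ to $o$ and weight $1$ to the other vertices, and apply Lemma \ref{paths}. Let $P$ be the set of vertices of $M$ lying on the two paths. Then $|P|\le2\sqrt m$, and the parent of a vertex of $P$ lies in $P\cup V_p$. The components $K_1,\dots,K_r$ of the subgraph spanned by $M\setminus P$ have at most $2m/3$ vertices each.

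Put $V'=V_p$ if $p\ge1$, and $V'=\emptyset$ otherwise. We partition $U$ into blocks, taken in the order
\begin{equation}\label{blocks}
U^-,\quad V',\quad P,\quad K_1,\ \dots,\ K_r,\quad V_q,\quad U^+ .
\end{equation}
The parent of every vertex lies in the same block, in an earlier block, or in $S$. For a vertex of $K_i$ this is true because a parent lying in $M\setminus P$ belongs to the same component; the other cases are immediate. Consequently every block is attached to the union of $S$ and the earlier blocks.

We order each of $V'$, $P$ and $V_q$ by increasing distance from $S$. Each of the other blocks has at most $2m/3<m$ vertices, and we order it by the inductive hypothesis. The resulting ordering of $U$ is connected over $S$.

To estimate its width, let $X=V'\cup P\cup V_q$. Then $|X|\le4\sqrt m$. An edge can only join vertices of equal or adjacent levels, and no edge joins two different components $K_i$. Therefore an edge joining two different blocks in (\ref{blocks}) has an end in $X$.

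Now cut the ordering at any place. At most $4d\sqrt m$ edges have an end in $X$. Any other edge crossing the cut has both ends in the one block that is divided by the cut, and this block was ordered by induction. So the width is at most
$$4d\sqrt m+22d\sqrt{2m/3}\le22d\sqrt m. $$
\endproof

\section{Diagrams and derivations}\label{diagrams}

Here we prove that area is the least cost of a derivation, and that the least cost is attained in small space. The main statement for later use is Lemma \ref{algorithm}.

\subsection{Removing the cells}

A {\it diagram} is a finite, connected and simply connected planar $2$-complex, with edges labeled by letters of $A^{\pm1}$, such that the boundary label of every cell belongs to $R$ (see \cite{LS}, Ch.~V). Equivalently to the definition in the Introduction, $\Area(w)$ is the least number of conjugates of relators whose product is freely equal to $w$.

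\begin{lemma}\label{sound}
The cost of any derivation for $w$ is at least $\Area(w)$. In particular, a word having a derivation represents $1$ in $G$.
\end{lemma}

\proof Consider the sum of the areas of the words in a list, allowing the value $\infty$. Moves (1), (3) and (5) preserve this sum. Move (4) does not decrease it, since $\Area(uv)\le\Area(u)+\Area(v)$. Move (2) preserves finiteness of the sum and changes a finite sum by at most $1$. The sum equals $\Area(w)$ at the beginning and $0$ at the end. \endproof

\begin{lemma}\label{sweep}
A word $w$ of length $n$ and finite area $t$ has a derivation of cost $t$ and space at most $n+23d\sqrt t$, consisting of at most $3n+(3d+2)t+1$ moves. Every list in this derivation contains at most two empty words.
\end{lemma}

\proof If $w$ is empty, we discard it. Otherwise let $\Delta$ be a diagram with boundary label $w$ and $t$ cells. Its dual graph has a vertex for every cell, a vertex for the outer region, and an edge crossing each edge of $\Delta$. This graph is planar and connected, and the cells have degree at most $d$. Apply Lemma \ref{order}, with $S$ consisting of the outer region and $U$ of the cells. We obtain an ordering $\pi_1,\dots,\pi_t$ of width at most $22d\sqrt t$.

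We shall dismantle $\Delta$. At each stage we have a collection of disjoint subdiagrams, and the current list consists of their boundary labels. We use two operations.

\medskip
{\bf Cutting.} Suppose that an edge $e$ of a diagram $D$ in the collection lies on the boundary of no cell of $D$. Since $D$ is planar and simply connected, $e$ lies on no simple cycle. So deleting $e$ splits $D$ into two diagrams, with boundary labels $u$ and $v$, say. The boundary label of $D$ is a cyclic permutation of $aua^{-1}v$, where $a$ is the label of $e$. After making this permutation, we apply the moves
$$(aua^{-1}v)\ \to\ (aua^{-1},\,v)\ \to\ (ua^{-1}a,\,v)\ \to\ (u,\,v).$$
If $u$ or $v$ is empty, the corresponding diagram is a single vertex, and we discard it at once. Cutting takes at most six moves, costs nothing, and never increases the size of the list.

\medskip
{\bf Collapsing.} Suppose that the cells $\pi_1,\dots,\pi_{i-1}$ have been removed, and no others. Since the ordering is connected, $\pi_i$ has an edge $e$ whose other side is the outer region or a removed cell. The edge $e$ is still present, because both operations delete only edges that border no surviving cell. It lies on the boundary path of the diagram $D$ containing $\pi_i$.

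Delete the interiors of $\pi_i$ and $e$. This is an elementary collapse, so the result is again a diagram. The boundary label changes from $xay$ to $xuy$, where $a$ is the label of $e$ and $a^{-1}u\in R$. We apply the moves
$$xay\ \to\ xaa^{-1}uy\ \to\ xuy,$$
and discard the resulting word if it is empty. This has cost $1$, and the size of the list rises by at most $d$.

\medskip
We start by cutting as long as possible. Then, for $i=1,\dots,t$, we collapse $\pi_i$ and again cut as long as possible. At the end no cells or edges remain, and the list is empty. The cost is $t$.

Consider a moment when no cutting is possible and exactly $\pi_1,\dots,\pi_i$ have been removed. Every remaining edge borders a surviving cell. Hence the size of the list is the number of edges of $\Delta$ having a surviving cell on exactly one side. At most $n$ of these edges have the outer region of $\Delta$ on the other side. The rest correspond to edges of the dual graph joining $\{\pi_1,\dots,\pi_i\}$ to $\{\pi_{i+1},\dots,\pi_t\}$, and there are at most $22d\sqrt t$ of them.

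It follows that the space is at most $n+22d\sqrt t+d\le n+23d\sqrt t$ if $t\ge1$, and it is $n$ if $t=0$. Finally, $\Delta$ has at most $(n+dt)/2$ edges. Exactly $t$ of them are deleted by collapses, which take at most three moves each, and the others are deleted by cutting. So there are at most $3(n+dt)$ moves, which is within the stated bound. \endproof

\subsection{Computing areas}

\begin{lemma}\label{algorithm}
For every finite presentation there is a deterministic machine which, given a word $w$ of length $n\ge1$ and an integer $t\ge0$ in binary, decides whether $\Area(w)\le t$ in space
$$O\big((n+\sqrt t)\log(n+t+1)\big).$$
\end{lemma}

\proof Let $B=n+23d\lceil\sqrt t\,\rceil$. A {\it state} is a pair $(W,k)$, where $W$ is a list of size at most $B$ with at most two empty words, and $0\le k\le t$. Such a list has at most $B+2$ words, so a state can be written with $O(B)$ symbols.

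Draw an arrow from $(W,k)$ to $(W',k')$ if $W'$ results from $W$ by one move, where $k'=k+1$ for a move of type (2) and $k'=k$ otherwise. The presence of an arrow can be checked in space $O(B)$. By Lemmas \ref{sound} and \ref{sweep}, $\Area(w)\le t$ if and only if there is a directed path of length at most
$$\ell=3n+(3d+2)t+1$$
from $((w),0)$ to a state whose list is empty.

To decide whether two states are joined by a path of length at most $2^i$, with $i\ge1$, try all states as the midpoint. For each of them, test the two halves recursively with the bound $2^{i-1}$, reusing the same space. Start with $i=\lceil\log_2\ell\rceil$. Allowing paths longer than $\ell$ does no harm, by Lemma \ref{sound}. The recursion has depth $O(\log(n+t+1))$ and stores $O(B)$ symbols at each level. \endproof

\section{Machines and functions}\label{machines}

In this section we attach a function $f_L$ to every set $L$ of positive integers. Lemma \ref{encode} says that $f_L$ is a time function when $L$ is accepted quickly. Lemma \ref{decode} recovers $L$ in small space from any group whose Dehn function is equivalent to $f_L$.

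\subsection{The functions $f_L$}

Fix an admissible function $\tau(j)=2^{5m_j}$ and put $n_j=2^{m_j}$. Thus
$$\tau(j)=n_j^5,\qquad j<n_j,\qquad n_{j+1}/n_j\to\infty .$$
For $n\ge1$ define
\begin{equation}\label{fL}
f_L(n)=n\cdot\max\big(\{n^3\}\cup\{\,n_j^4\mid j\in L,\ n_j\le n\,\}\big).
\end{equation}
Clearly $n^4\le f_L(n)\le n^5$. The ratio $f_L(n)/n$ is non-decreasing, and therefore $f_L$ is superadditive.

\begin{lemma}\label{encode}
If $L$ is accepted by an $NTM$ in time $O(\tau(j))$, then the time function of some $NTM$ lies between two positive constant multiples of $f_L$.
\end{lemma}

\proof The new machine has input alphabet $\{0,1\}$. On the input $0^n$ it makes $n^4$ idle steps and accepts.

On an input $1^j0^{n-j}$ with $j\ge1$, it computes $m_j$ and rejects if $n_j>n$. Otherwise it runs the machine for $L$ on $j$. If that machine accepts, it makes $n\,n_j^4$ idle steps and accepts. All other inputs are rejected. The idle steps are counted, with constant overhead, by nested loops over tape segments of lengths $n$ and $n_j$.

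The word $1^j0^{n-j}$ is accepted exactly when $j\in L$ and $n_j\le n$. In this case every accepting computation has length at least $n\,n_j^4$. Some accepting computation has length $O(n\,n_j^4)$, since computing $m_j$ and marking a segment of length $n_j$ take time $O(n_j)$, and $\tau(j)=n_j^5\le n\,n_j^4$. Taking the maximum over the accepted inputs of length at most $n$, we get (\ref{fL}) up to constant factors. \endproof

\begin{lemma}\label{decode}
Let $L$ be an arbitrary set of positive integers and $\beta\ge1$ a rational number. If $f_L^\beta$ is equivalent to the Dehn function $\delta$ of a finitely presented group, then $L$ is decidable in deterministic space $O(\tau^{\beta/2}\log\tau)$.
\end{lemma}

\proof Put $F=f_L^\beta$ and $\sigma_j=\tau(j)^\beta$. By (\ref{prec}), there is a positive integer $c$ such that
$$F(n)\le c\,\delta(cn)+cn,\qquad \delta(n)\le c\,F(cn)+cn\qquad(n\ge1).$$
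We estimate $\delta(cn_j)$. Since $f_L(n)\le n^5$, for every $j$ we have
\begin{equation}\label{upper}
\delta(cn_j)\le c\,F(c^2n_j)+c^2n_j\le2c^{10\beta+1}\sigma_j .
\end{equation}
If $j\in L$, then $F(n_j)=\sigma_j$. So for large $j\in L$,
\begin{equation}\label{yes}
\delta(cn_j)\ge\sigma_j/c-n_j\ge\sigma_j/(2c).
\end{equation}
If $j\notin L$ and $j$ is large, then $c^2n_j<n_{j+1}$, and (\ref{fL}) gives
$$f_L(c^2n_j)\le c^2n_j\max\big(c^6n_j^3,\ n_{j-1}^4\big)=o(n_j^5).$$
Hence, as $j\to\infty$ outside $L$,
\begin{equation}\label{no}
\delta(cn_j)\le c\,F(c^2n_j)+c^2n_j=o(\sigma_j).
\end{equation}

Let $t_j=2^{\lfloor5\beta m_j\rfloor}$, so that $\sigma_j/2<t_j\le\sigma_j$. Fix an integer $K\ge4c^{10\beta+1}$. We claim that, for all large $j$, we have $j\in L$ if and only if there is a word $w$ with
\begin{equation}\label{test}
|w|\le cn_j,\qquad \lfloor t_j/K\rfloor<\Area(w)\le Kt_j .
\end{equation}
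Indeed, if $j\in L$, then a word of length at most $cn_j$ and area $\delta(cn_j)$ satisfies (\ref{test}), by (\ref{upper}) and (\ref{yes}). If $j\notin L$, then by (\ref{no}) every word of length at most $cn_j$ has either infinite area or area at most $\lfloor t_j/K\rfloor$.

Thus it suffices to run through the non-empty words of length at most $cn_j$ and apply Lemma \ref{algorithm} twice to each of them. This needs space
$$O\big((n_j+\sqrt{t_j})\log t_j\big)=O\big(\tau(j)^{\beta/2}\log\tau(j)\big).$$
The computation of $m_j$ fits into this bound. The answers for the finitely many exceptional $j$ are stored in the finite control. \endproof

We also need the space hierarchy theorem for unary inputs. We recall the standard argument.

\begin{lemma}\label{hierarchy}
For every rational $\gamma>1/2$ there is a set $L$ which is decidable in deterministic space $O(\tau^\gamma)$ but not in deterministic space $O(\sqrt\tau\log\tau)$.
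\end{lemma}

\proof Enumerate the deterministic machines as $M_1,M_2,\dots$, so that every machine occurs infinitely often and $M_j$ can be written down in space $O(j)$. Given $j$, mark $b_j=2^{\lfloor5\gamma m_j\rfloor}$ squares. Simulate $M_j$ on $j$, with its configurations encoded in binary inside these squares, for at most $2^{b_j}$ steps. Put $j$ in $L$ exactly when the simulation ends with $M_j$ rejecting. This takes space $O(\tau^\gamma)$.

A machine which always halts and uses space $O(\sqrt\tau\log\tau)$ needs $o(b_j)$ squares and $2^{o(b_j)}$ steps on the input $j$. So it is simulated to the end at each of its sufficiently large indices, and it disagrees with $L$ there. \endproof

\subsection{Proofs of the main results}

\noindent{\bf Proof of Theorem \ref{sqrt}.} The first assertion is contained in Lemma \ref{sweep}. It gives $s(n)\le n+23d\sqrt{\delta(n)}$. $\Box$

\medskip
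\noindent{\bf Proof of Corollary \ref{wp}.} A word $w$ of length $n$ represents $1$ if and only if $\Area(w)\le g(n)^2$. With $t=g(n)^2$, the states in the proof of Lemma \ref{algorithm} have length $O(g(n))$. One can guess a path through them in space $O(g)$, or search the whole graph of states in time $2^{O(g)}$. Lemma \ref{algorithm} itself gives deterministic space $O(g\log g)$.

To compute $\delta(n)$, run through the words of length at most $n$. For each of them find the least $t\le g(n)^2$ with $\Area(w)\le t$, if there is one, and keep the largest value found. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} Take $f=f_L$ and apply Lemmas \ref{encode} and \ref{decode}. $\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{answer}.} Under (H1) the statement follows from Theorem \ref{main} with $\beta=1$. It remains to show that (H2) implies (H1).

We may assume that $\varepsilon$ is rational and less than $1$. Put $\gamma=1/(2-\varepsilon)$, take $m_j=j^2$, and choose $L$ by Lemma \ref{hierarchy}. Let $b_j=2^{\lfloor5\gamma m_j\rfloor}$. The padded language
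$$\{\,1^j0^{\,b_j-j}\mid j\in L\,\}$$
is decidable in deterministic linear space. By (H2) it is accepted in nondeterministic time $O(n^{2-\varepsilon})$. Given $j$, we can write down the padded word in time $O(b_j)$, and so $L$ is accepted in nondeterministic time $O(b_j^{2-\varepsilon})=O(\tau(j))$. Thus $L$ witnesses (H1). $\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{power}.} Apply Theorem \ref{main} to the given set. If $\beta<2$, then $\tau^{\beta/2}\log\tau=O(\tau^{1-\varepsilon})$ for some $\varepsilon>0$. So $f^\beta$ cannot be equivalent to a Dehn function. $\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{notDehn}.} Take $m_j=j^2$ and choose $L$ by Lemma \ref{hierarchy} with $\gamma=3/5$. Then $L$ is decidable in space $O(n_j^3)$. By Lemma \ref{decode} with $\beta=1$, the function $f_L$ is not equivalent to any Dehn function.

Consider the following deterministic machine. On the input $0^n$ it visits $n^4$ squares and accepts. On an input $1^j0^{n-j}$ with $j\ge1$, it rejects if $n_j>n$, and otherwise decides whether $j\in L$. If so, it visits $n\,n_j^4$ squares and accepts. In all other cases it rejects. Apart from the squares visited on purpose, it uses space $O(n^3)$. Hence its space complexity lies between two positive constant multiples of $f_L$.

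Olshanskii \cite{O1} proved that the space complexity of any deterministic Turing machine is equivalent to the space function of some finitely presented group. So $f=f_L$ has all the required properties. $\Box$

\end{document}
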